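# A short, self-contained proof of the isolate-and-identify theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Wang and Guruswami gave a noisy group testing scheme that finds all but $o(k)$ of $k$ sick people among $n$, decodes quickly, and uses $(1+o(1))k\log_2(n/k)/C+O(k\log k)$ tests in $O(\log k)$ rounds. Here $C$ is the capacity of the noise channel. We give a short proof of a stronger statement: two rounds suffice, the $k\log k$ term is unnecessary, and decoding takes nearly linear time. The group testing argument consists of three first-moment bounds. We also construct the required error-correcting code from scratch, so the only result quoted is Hoeffding's inequality.

## 1. The result

Among $n$ people, a uniformly random set $S$ of known size $k\ge1$ is sick. A test specifies a set of people and reports whether that set meets $S$. Each report is flipped independently with known probability $p\ne1/2$. The tests of a round may depend on the reports from earlier rounds. A decoder, which knows the test design, outputs a list $\widehat S$. Time is counted in word operations.

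Logarithms written $\log$ are to base 2. Put
$$C=1+p\log p+(1-p)\log(1-p),\qquad L=\log(n/k).$$

**Theorem A (Wang and Guruswami [1, Theorem 1]).** *Suppose $n/k\to\infty$. There is a scheme that uses*
$$(1+o(1))\,kL/C+O\big(k\log k/(1-2p)^2\big)$$
*tests in $O(\log k)$ rounds, decodes in time $O(k\log^2 n/C^2)$, and produces $o(k)$ false positives and false negatives on average.*

For bounded $k$, "$O(\log k)$ rounds" means a bounded number of rounds. We prove the following.

**Theorem 1.** *Suppose $n/k\to\infty$. There is a two-round scheme that always uses at most $(1+o(1))\,kL/C$ tests, decodes in time $kL^{1+o(1)}/C$, and produces $o(k)$ false positives and false negatives on average. All these estimates are uniform in $k$ and $p$.*

Since $L\le\log n$ and $C\le1$, Theorem 1 implies every assertion of Theorem A.

### Previous work

The test count $(1+o(1))kL/C$ is known to be attainable in one round with slower decoders. Scarlett and Cevher [2] use exhaustive search, and Coja-Oghlan et al. [3] use time polynomial in $n$.

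Splitting the population into teams and testing the teams goes back to Dorfman [4]. Damaschke and Muhammad [5] attained the optimal noiseless test count in a constant number of rounds. Cai, Jahangoshahi, Bakshi and Jaggi [6] gave a noisy two-round scheme that first finds the infected teams and then uses a code to name the sick member of each. We follow this outline. The two closest arguments are these.

- **Scarlett [7, Algorithm 2]** obtains the constant $1/C$ for approximate recovery in two rounds when $k=\Theta(n^\alpha)$, $0<\alpha<1$. He forms $k^{1+\varepsilon}$ teams and finds the infected ones with a second noisy group testing algorithm, NCOMP. This step needs its own analysis and takes time $O(k^{2+\varepsilon}\log k)$, so it does not give Theorem A.
- **Wang and Guruswami [1]** form $k$ teams and use random subsets to classify each as having zero, one, or several sick members. They repeatedly merge and re-divide the teams of the last kind. The analysis uses a Poisson approximation, tail bounds for the maximum and the sum of the isolation times, and rules for aborting. Identification uses the expander codes of Barg and Zémor [8]. This is the only earlier proof of Theorem A that I know.

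### What is new

The first simplification is to let the number of teams per sick person depend on $n/k$ rather than on $k$. Identification already costs about $L/C$ tests per sick person, so we can afford to test $kL^{o(1)}$ teams *one by one*. That many teams already leave almost every sick person without a sick teammate. We therefore need no collision detection, no re-division, and no inner group testing algorithm.

This argument is Section 2. If one quotes an efficient capacity-achieving code, as [1] does, that section alone proves Theorem A.

The second simplification removes that quotation. Section 3 shows that short random codes, parities along the lines of a cube, and one majority vote suffice, with no expanders or algebraic decoding. The ingredients are classical: Shannon's random coding with Gallager's bounding method [9], Forney's concatenation [10], Elias's parity arrays [11], and majority decoding from orthogonal checks [12].

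### Notation

By complementing all reports if necessary, assume $p<1/2$, and put $\theta=1-2p$. The inequality $\ln(1+x)\le x$ gives
$$C\ln2=\tfrac12\big[(1+\theta)\ln(1+\theta)+(1-\theta)\ln(1-\theta)\big]\le\theta^2. \tag{1}$$

Throughout, $L$ is larger than a suitable absolute constant, and
$$d=\big\lceil(\log L)^{2/3}\big\rceil .$$
Thus $d\to\infty$ and $2^d=L^{o(1)}$. The following lemma is proved in Section 3.

**Lemma 2.** *There is a randomized binary code for the integers $0\le v<2^L$ that has length $(1+o(1))L/C$ and can be sampled and decoded in time $L^{1+o(1)}/C$. For each $v$, if the bits of its codeword are flipped independently with probability $p$, then decoding fails with probability at most $2^{-d}$, over the code and the noise.*

## 2. Proof of Theorem 1

Let $T=2^dk$ and $g=\lceil n/T\rceil$. Split the population into $T$ teams: person $i\in\{0,\dots,n-1\}$ joins team $\lfloor i/g\rfloor$ and has *name* $i\bmod g$. Every name is less than $n/T\le2^L$. Call a team *infected* if it meets $S$.

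> **Round 1.** Test each whole team $r=\lceil4d/\theta^2\rceil$ times, and label it positive or negative by majority. Select the first $k$ positive teams, or all of them if there are fewer.
>
> **Round 2.** Sample the code of Lemma 2. For each selected team and each position $j$, test the members whose encoded name has a 1 in position $j$. Decode the team's reports and output the member with the decoded name, if there is one.

**Cost.** By (1), Round 1 uses $Tr=O(2^dd\,k/C)=kL^{o(1)}/C$ tests, and time of the same order. Round 2 uses at most $(1+o(1))kL/C$ tests and $kL^{1+o(1)}/C$ decoding time.

**Errors.** Every sick person who is missed falls under one of three cases. We show that each case covers at most $k2^{-d}$ people on average.

*(a) The person has a sick teammate.* There are at most $n(g-1)\le n^2/T$ ordered pairs of distinct teammates. Both members of a given pair are sick with probability at most $(k/n)^2$. So the expected count is at most $k^2/T=k2^{-d}$.

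*(b) The person is the only sick member of an unselected team.* At most $k$ teams are infected. Hence the number of positive teams beyond the first $k$ is at most the number of uninfected teams labelled positive. Every other unselected infected team was labelled negative. So there are no more unselected infected teams than mislabelled teams. By Hoeffding's inequality, a team is mislabelled with probability at most
$$e^{-2r(1/2-p)^2}=e^{-r\theta^2/2}\le4^{-d}.$$
So the expected count is at most $T4^{-d}=k2^{-d}$.

*(c) The person is the only sick member of a selected team, and decoding fails.* Condition on $S$ and on Round 1. The noiseless outcomes for such a team are exactly the codeword of this person's name. At most $k$ teams are selected, so Lemma 2 bounds the expected count by $k2^{-d}$.

Finally, $|\widehat S|\le k=|S|$, so false positives never outnumber false negatives. Therefore
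$$\mathbb E|\widehat S\setminus S|\le\mathbb E|S\setminus\widehat S|\le3k2^{-d}=o(k).\qquad\blacksquare$$

## 3. Proof of Lemma 2

### Step 1: sending one symbol

A *symbol* is a string of $d$ bits. Put
$$s=2d^{-1/4}<1,\qquad \ell=\Big\lceil\frac{(1+s)\,d}{(1-s)\,C}\Big\rceil=(1+o(1))\frac dC .$$
Assign to the $2^d$ symbols independent uniform words in $\{0,1\}^\ell$. Decode a received word $y$ to a nearest assigned word by exhaustive search, in time $O(2^d\ell)$. We claim that each symbol is decoded wrongly with probability at most
$$\eta:=2^{-s^2d}=2^{-4\sqrt d}.$$

For a word $c$ that agrees with $y$ in $a$ places, let $\Lambda(c)=(1+\theta)^a(1-\theta)^{\ell-a}$. This is nondecreasing in $a$. Condition on the sent word $c$ and on $y$. The word $c'$ of any other symbol is still uniform, so $\mathbb E\Lambda(c')=1$. By Markov's inequality, $c'$ is at least as near to $y$ as $c$ is with probability at most $1/\Lambda(c)$.

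Each sent bit arrives intact with probability $(1+\theta)/2$. The union bound and the inequality $\min(1,x)\le x^s$ therefore give
$$\Pr[\text{error}]\le\mathbb E\Big[\Big(\frac{2^d}{\Lambda(c)}\Big)^{s}\Big]=2^{sd}\varphi^\ell,
\qquad\text{where }\ \varphi=\frac{(1+\theta)^{1-s}+(1-\theta)^{1-s}}2. \tag{2}$$

Expanding (1) in powers of $\theta$ gives $C\ln2=\sum_{j\ge1}\frac{(2j-2)!}{(2j)!}\theta^{2j}$. Comparing this term by term with the binomial series for $\varphi$,
$$\varphi=1-s(1-s)\sum_{j\ge1}\frac{\prod_{i=1}^{2j-2}(i+s)}{(2j)!}\,\theta^{2j}\ \le\ 1-s(1-s)\,C\ln2\ \le\ 2^{-s(1-s)C}.$$
So the bound in (2) is at most $2^{sd-s(1+s)d}=\eta$, as claimed.

### Step 2: sending a name

Let $w=\lceil(L/d)^{1/d}\rceil$. Since $\log L=(1+o(1))d^{3/2}$, we have $w=2^{(1+o(1))\sqrt d}$. Consequently
$$\frac dw\to0,\qquad w^3\eta\to0,\qquad L\le dw^d\le L\Big(\frac w{w-1}\Big)^d=(1+o(1))L. \tag{3}$$

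**Encoding.** Write $v$ in binary as $w^d$ symbols, one in each cell of the cube $\{1,\dots,w\}^d$. For each of the $dw^{d-1}$ axis-parallel lines, append a *parity symbol*: the bitwise XOR of the $w$ symbols on that line. Send every symbol by Step 1, using a fresh random code each time. By (3), the total length is
$$(1+d/w)\,w^d\ell=(1+o(1))L/C.$$

**Decoding.** First decode each symbol by Step 1. Then let each of the $d$ lines through a cell cast a vote for that cell's value. The vote is the XOR of the line's decoded parity symbol and its other $w-1$ decoded cells. Give the cell the bitwise majority of its $d$ votes.

Sampling and searching the short codes takes time $O(2^dL/C)$. Computing all the votes takes time $O(dwL)$. The total is $L^{1+o(1)}/C$.

**Failure probability.** The symbols are decoded wrongly independently, each with probability at most $\eta$. Call a vote *spoiled* if one of the $w$ symbols it uses was decoded wrongly. An unspoiled vote is correct.

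The $d$ votes for a given cell use disjoint sets of symbols. They are therefore spoiled independently, each with probability at most $w\eta<1$. The cell can be wrong only if at least $d/2$ of its votes are spoiled, which has probability at most $2^d(w\eta)^{d/2}$. Summing over the cells and using (3), decoding fails with probability at most
$$w^d\,2^d(w\eta)^{d/2}=(4w^3\eta)^{d/2}\le2^{-d}.\qquad\blacksquare$$

This completes the proof of Theorem 1, and hence of Theorem A.

## 4. Remarks

**Other channels.** Wang and Guruswami also treat a general binary-input channel, with output laws $\mu_0,\mu_1$ and capacity $C>0$. For any fixed such channel, the bounds of Theorem 1 still hold, provided likelihood evaluations and arithmetic on them have unit cost. The $o(1)$ terms may now depend on the channel. Two changes are needed.

In Round 1, fix an event $A$ with $\theta:=\mu_1(A)-\mu_0(A)>0$. Label a team positive when the fraction of its reports in $A$ exceeds $(\mu_0(A)+\mu_1(A))/2$. Hoeffding's bound $e^{-r\theta^2/2}$ is unchanged, and the round costs $kL^{o(1)}$ tests.

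In Step 1, draw the code bits from a capacity-achieving input law $\pi$. Put $\mu=\pi_0\mu_0+\pi_1\mu_1$, and let $f_x\le1/\pi_x$ be the density of $\mu_x$ with respect to $\mu$. Decode by maximizing $\Lambda(c)=\prod_i f_{c_i}(y_i)$. Again $\mathbb E\Lambda(c')=1$, so (2) holds with
$$\varphi(s)=\sum_x\pi_x\int f_x^{1-s}\,\mathrm d\mu .$$
We have $\varphi(0)=1$, and bounded convergence gives $\varphi'(0)=-C\ln2$. Hence $\varphi(s)=2^{-sC_s}$ with $C_s\to C$ as $s\to0$. Taking $\ell=\lceil(1+s)d/C_s\rceil$ gives the same error bound $\eta$. The rest of the proof is unchanged.

**Rounds and exact recovery.** Wang and Guruswami ask whether their number of rounds can be reduced, and suggest $O(\log\log k)$. For the guarantee in their theorem, two rounds suffice. They also sketch variants with $o(1)$ errors, which use extra tests and rely on isolating every sick person. Those variants are not part of Theorem A, and I make no claim about them.
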